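\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrd}[1]{\langle #1\rangle}

\title{The Chromatic Quasisymmetric Function Distinguishes Oriented Caterpillars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every orientation of every caterpillar is determined, among all oriented graphs, by its chromatic quasisymmetric function. This settles the caterpillar case of a conjecture of Aval, Djenabou and McNamara, and of a question of Awan and Bernardi on the quasisymmetric $B$-polynomial. We view the function as coming from a character on a Hopf algebra of oriented forests. Commutators in the convolution algebra then count the ways of pruning a tree, and these counts allow us to rebuild a caterpillar from its two ends.
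\end{abstract}

\section{Introduction}

Aguiar, Bergeron and Sottile~\cite{ABS} showed that a character on a graded connected Hopf algebra assigns a quasisymmetric function to each element. Benedetti, Hallam and Machacek~\cite{BHM} applied this to simplicial complexes. They recovered combinatorial data from coefficients and principal specializations, and by adding a parameter they separated some graphs that Stanley's chromatic symmetric function cannot separate. In this paper we use the same approach on a reconstruction problem for oriented trees.

An \emph{oriented graph} $G$ is a finite simple graph in which each edge has been given a direction. Its \emph{chromatic quasisymmetric function}, due to Shareshian and Wachs~\cite{SW} and in this generality to Ellzey~\cite{E}, is
$$
X_G(x;t)=\sum_{\kappa} t^{\mathrm{asc}(\kappa)}\prod_{v\in V(G)}x_{\kappa(v)}.
$$
The sum is over the proper colorings of $G$ by positive integers, and $\mathrm{asc}(\kappa)$ counts the arcs $u\to v$ with $\kappa(u)<\kappa(v)$. At $t=1$ this is the function of Stanley~\cite{St}, for which it is unknown whether nonisomorphic trees always have different values. Aval, Djenabou and McNamara~\cite[Conjecture 1.1]{ADM} conjectured that $X_G(x;t)$ distinguishes oriented trees. The question also appears in~\cite{AS}, and Awan and Bernardi~\cite[Section 10]{AB} raised it for their quasisymmetric $B$-polynomial, which determines $X_G(x;t)$.

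For trees oriented away from a root the conjecture follows from work of Hasebe and Tsujie~\cite{HT}; see also~\cite{AS,Z}. Another basic family is that of \emph{caterpillars}, the trees in which all vertices that are not leaves lie on one path. Loebl and Sereni~\cite{LS} proved Stanley's conjecture for caterpillars, but the oriented problem has remained open. Narayanan and Sawant~\cite{NS} used the quasisymmetric $B$-polynomial to reconstruct oriented paths and certain orientations of \emph{proper} caterpillars, in which every vertex that is not a leaf is adjacent to a leaf. Hao and Zhu~\cite{HZ} recently obtained partial results on caterpillars for a related noncommutative invariant. Our main result puts no restriction on the caterpillar or on its orientation.

\begin{thm}\label{main}
Let $T$ be an oriented caterpillar and let $G$ be any oriented graph. If $X_G(x;t)=X_T(x;t)$, then $G$ is isomorphic to $T$.
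\end{thm}

We do not prove the conjecture for all oriented trees. Our main tool, Theorem~\ref{sums}, does hold for all of them, and Remark~\ref{limit} explains why it is not enough in general.

Several of the ingredients have earlier sources. A coproduct weighted by ascents was used by Guay-Paquet~\cite{GP}. Functionals that vanish on products were used by Liu and Weselcouch~\cite{LW} to study $P$-partitions. The bracket in Lemma~\ref{bracket} is dual to the edge-cutting cobracket of Sinha and Walter~\cite{SiW}. Product formulas over the children of a root appear in~\cite{GM,HT}. Reconstructing a caterpillar from its ends is also the strategy of~\cite{LS}, although we do not use the theorem proved there.

Section~\ref{hopf} introduces the Hopf algebra of oriented forests and the limbs of a tree. In Section~\ref{functionals} we construct functionals that are determined by $X_G(x;t)$ and vanish on disconnected forests. Section~\ref{shuffle} collects their values in a shuffle algebra and obtains a linear relation among the limbs of each size. In Section~\ref{cat} we solve this relation for caterpillars and prove Theorem~\ref{main}.

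\section{A Hopf algebra of oriented forests}\label{hopf}

\subsection{Characters and convolution}

Let $\F$ be the vector space over $\QQ(t)$ with basis the isomorphism classes of oriented forests, graded by the number of vertices. The product is disjoint union. For an oriented forest $G$ with vertex set $V$ and for $U\subseteq V$, let $G_U$ be the induced forest and let $a(U)$ be the number of arcs from $U$ to $V\setminus U$. Put
$$
\Delta(G)=\sum_{U\subseteq V}t^{a(U)}\,G_U\otimes G_{V\setminus U}.
$$
Either way of iterating $\Delta$ gives a sum over ordered decompositions of $V$, weighted by $t$ raised to the number of arcs from an earlier block to a later one. Thus $\Delta$ is coassociative. It is also multiplicative, so $\F$ is a graded connected bialgebra, and hence a Hopf algebra. Linear functionals on $\F$ are multiplied by the associative \emph{convolution product}
$$
(f*g)(G)=\sum_{U\subseteq V}t^{a(U)}f(G_U)\,g(G_{V\setminus U}).
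$$

Let $\zeta$ be the character with $\zeta(G)=1$ if $G$ has no arcs and $\zeta(G)=0$ otherwise. Let $\zeta_a$ agree with $\zeta$ in degree $a$ and vanish in all other degrees. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ write $\zeta_\alpha=\zeta_{\alpha_1}*\cdots*\zeta_{\alpha_\ell}$. Grouping proper colorings by their ordered lists of color classes gives
\begin{equation}\label{Mexp}
X_G(x;t)=\sum_{\alpha\vDash |V|}\zeta_\alpha(G)\,M_\alpha,
\qquad
M_\alpha=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}.
\end{equation}
So $X_G(x;t)$ is the quasisymmetric function that~\cite{ABS} attaches to $(\F,\zeta)$.

Let $\N$ be the $\QQ(t)$-algebra generated under convolution by $\zeta_1,\zeta_2,\dots$. By~\eqref{Mexp}, \emph{the value $f(G)$ is determined by $X_G(x;t)$ for every $f\in\N$.}

\subsection{Oriented trees and their limbs}

Let $T$ be an oriented tree with $n$ vertices. The \emph{size} $|C|$ of a subtree is its number of vertices. Deleting an arc from $T$ leaves two components, which we call \emph{sides} of $T$. The \emph{root} of a side $C$ is the endpoint of the deleted arc that lies in $C$. Its \emph{sign} $\eps(C)$ is $+1$ if this arc points out of $C$ and $-1$ if it points into $C$. The \emph{type} of $C$ consists of its sign and its isomorphism class as a rooted oriented tree.

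The \emph{children} of a rooted oriented tree are the components left by deleting the root. Each child is a side, so it has a root and a sign. More generally, a vertex other than the root forms a side together with all of its descendants. We call these the \emph{descendant subtrees}.

A \emph{limb} of $T$ is a side of size at most $n/2$. If some arc splits $T$ into equal halves, then both halves are limbs. Recall that every tree has a \emph{centroid}, a vertex whose deletion leaves components of size at most $n/2$.

\begin{lem}\label{limbs}
Let $T$ be an oriented tree with $n\geq 2$ vertices, rooted at a centroid $c$.
\begin{itemize}
\item[(a)] The limbs of size less than $n/2$ are the descendant subtrees of size less than $n/2$. In particular, any two of them are disjoint or nested.
\item[(b)] Let $h\leq n/2$. The multiset of types of the limbs of size less than $h$ determines the multiset of types of those that are maximal among them under inclusion.
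\item[(c)] The multiset of types of all limbs determines $T$ up to isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
If a side contains $c$, then its complement lies in a component of $T-c$, so the side has size at least $n/2$. The sides that avoid $c$ are the descendant subtrees. This proves (a).

For (b), a limb of greatest size in the list is maximal, and its type determines the types of all limbs inside it. Delete these entries from the list and repeat.

For (c), suppose first that there is a limb of size $n/2$. Then there are exactly two, and $T$ is obtained by joining their roots with an arc whose direction is given by their signs. Otherwise the children of $c$ are the maximal limbs, and we apply (b) with $h=n/2$.
\end{proof}

\section{Functionals supported on trees}\label{functionals}

\subsection{The logarithm of the character}

We say that $f\in\N$ is \emph{supported on trees} if its value on every oriented forest lies in $\QQ[t]$, and is zero when the forest is empty or disconnected. For $a\geq 1$ define
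$$
\pi_a=(-1)^{a-1}\sum_{\alpha\vDash a}\frac{(-1)^{\ell(\alpha)-1}}{\ell(\alpha)}\,\zeta_\alpha\in\N,
$$
where $\ell(\alpha)$ is the number of parts of $\alpha$. Up to sign, this is the degree $a$ component of the convolution logarithm of $\zeta$. It vanishes outside degree $a$.

\begin{lem}\label{log}
The functional $\pi_a$ is supported on trees. If $T$ is an oriented tree with $a$ vertices, then $\pi_a(T)=1$ at $t=1$.
\end{lem}

\begin{proof}
Let $G$ be an oriented forest with $a$ vertices. Setting $x_1=\dots=x_s=1$ and the remaining variables to $0$ in~\eqref{Mexp} gives the principal specialization
$$
\chi_G(s;t)=\sum_{\alpha\vDash a}\binom{s}{\ell(\alpha)}\zeta_\alpha(G).
$$
This polynomial in $s$ has no constant term, and its coefficient of $s$ is $(-1)^{a-1}\pi_a(G)$. It is multiplicative over components, so it is divisible by $s^2$ when $G$ is disconnected. For a tree, $\chi_T(s;1)$ is the chromatic polynomial $s(s-1)^{a-1}$, whose coefficient of $s$ is $(-1)^{a-1}$.
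\end{proof}

For $f,g\in\N$ define
$$
[f,g]=\frac{f*g-g*f}{t-1}\in\N .
$$

\begin{lem}\label{bracket}
If $f$ and $g$ are supported on trees, then so is $[f,g]$. For an oriented tree $T$ we have
\begin{align}
[f,g](T)&=\sum_C\eps(C)\,f(C)\,g(T-C),\label{signed}\\
(f*g)(T)&=\sum_C f(C)\,g(T-C)\qquad\text{at }t=1,\label{unsigned}
\end{align}
where both sums run over the sides of $T$.
\end{lem}

\begin{proof}
A subset $U$ contributes to $(f*g)(G)$ only if $G_U$ and $G_{V\setminus U}$ are both trees. If $G$ is disconnected, they must be its two components. Then no arc joins them, and $(f*g)(G)=(g*f)(G)$.

If $G=T$ is a tree, they are complementary sides $C$ and $T-C$. The term $f(C)g(T-C)$ has coefficient $t$ in $f*g$ and $1$ in $g*f$ when $\eps(C)=+1$. These coefficients are interchanged when $\eps(C)=-1$. Both formulas follow.
\end{proof}

\subsection{Some counts determined by $X_T(x;t)$}

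For an oriented tree $T$ with $n$ vertices and $1\leq j<n$, let $\nu_j(T)$ be the number of sides of size $j$, and let $\sigma_j(T)$ be the sum of their signs. By Lemmas~\ref{log} and~\ref{bracket}, at $t=1$ we have
\begin{equation}\label{nusigma}
\nu_j(T)=(\pi_j*\pi_{n-j})(T),\qquad \sigma_j(T)=[\pi_j,\pi_{n-j}](T).
\end{equation}
Hence these numbers are determined by $X_T(x;t)$. We will need two more counts.

\begin{prop}\label{counts}
Let $T$ be an oriented tree with $n\geq 4$ vertices. Then $X_T(x;t)$ determines
\begin{itemize}
\item[(a)] for $3\leq j\leq n/2$, the sum of $\sigma_1(C)$ over the limbs $C$ of size $j$, where $C$ is regarded as an unrooted oriented tree;
\item[(b)] the sum $\delta(T)$, over the limbs $C$ of size $2$, of the sign of the only child of $C$.
\end{itemize}
\end{prop}

\begin{proof}
All functionals in this proof are evaluated at $t=1$. By~\eqref{unsigned} and~\eqref{nusigma}, the sum in (a) is $([\pi_1,\pi_{j-1}]*\pi_{n-j})(T)$.

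For (b), let $p$ be the sum of the signs of the sides of size $3$ that have exactly one child. We first show that $p$ is determined. Let $v$ be a leaf of $T$. A side of size $2$ in $T-v$ comes either from a side of $T$ of size $2$ that avoids $v$, or from a side of $T$ of size $3$ that contains $v$. A side of size $2$ contains one leaf of $T$. A side of size $3$ contains one leaf of $T$ if it has one child, and two otherwise. Therefore
$$
(\pi_1*[\pi_2,\pi_{n-3}])(T)=\sum_{v\text{ leaf}}\sigma_2(T-v)=(\nu_1(T)-1)\,\sigma_2(T)+2\sigma_3(T)-p .
$$
So $p$ is determined by $X_T(x;t)$.

Now let $C$ be a side of size $2$. A side of size $1$ in $T-C$ is either a leaf of $T$ outside $C$, or the root of a side of $T$ of size $3$ whose only child is $C$. Its sign is that of the corresponding side of $T$. Summing over $C$ gives
$$
(\pi_2*[\pi_1,\pi_{n-3}])(T)=\sum_{|C|=2}\sigma_1(T-C)=\nu_2(T)\,\sigma_1(T)-\delta(T)+p ,
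$$
which determines $\delta(T)$.
\end{proof}

\section{A shuffle formula for limbs}\label{shuffle}

\subsection{Prunings}

A \emph{pruning} of an oriented tree $T$ is a possibly empty sequence $(C_1,\dots,C_r)$ in which each $C_i$ is a side of the tree $T-C_1-\dots-C_{i-1}$. Its \emph{word} is $(|C_1|,\dots,|C_r|)$. Its \emph{sign} is $\eps(C_1)\cdots\eps(C_r)$, each factor being computed in the tree from which $C_i$ is removed. Its \emph{remainder} is the tree $T-C_1-\dots-C_r$. For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$ and $N\geq 1$, put
$$
\theta_{\alpha,N}=[\pi_{\alpha_1},[\pi_{\alpha_2},\dots,[\pi_{\alpha_r},\pi_N]\dots]]\in\N .
$$
Repeated use of~\eqref{signed} shows that, at $t=1$, the value $\theta_{\alpha,N}(T)$ is the sum of the signs of the prunings of $T$ with word $\alpha$ and remainder of size $N$.

We record these numbers in the \emph{shuffle algebra} $\Sh$. As a vector space over $\QQ$ it has a basis $\wrd{\alpha}$ indexed by words in the positive integers. The product of two words is the sum of all their interleavings, counted with multiplicity. This algebra is a polynomial ring~\cite{R}, and in particular an integral domain. For each letter $h$, it is graded by the number of occurrences of $h$. It is also graded by \emph{weight}, the sum of the letters. We write $y=\wrd{1}$.

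Let $B$ be a rooted oriented tree. Summing over the prunings of $B$ whose remainder contains the root, define
$$
R_B=\sum \mathrm{sign}\cdot\wrd{\alpha}\,z^{N}\in\Sh[z],
\qquad
K_B=\sum \mathrm{sign}\cdot\wrd{\alpha,N}\in\Sh,
$$
where $\alpha$ is the word of the pruning and $N$ is the size of the remainder. The linear map $\wrd{\alpha}z^N\mapsto\wrd{\alpha,N}$ is injective on $z\Sh[z]$ and takes $R_B$ to $K_B$. If $B$ also carries a sign, put
$$
g_B=R_B+\eps(B)K_B .
$$
This is a monic polynomial of degree $|B|$ in $z$, with constant term $\eps(B)K_B$.

\begin{ex}
If $B$ is a single vertex, then $R_B=z$, $K_B=y$ and $g_B=z+\eps(B)y$. If $B$ has two vertices and its child has sign $\eta$, then $R_B=z^2+\eta\wrd{1}z$ and $K_B=\wrd{2}+\eta\wrd{1,1}$.
\end{ex}

\begin{lem}\label{product}
Let $S$ be a subtree of an oriented tree $T$. The sum of $\mathrm{sign}\cdot\wrd{\alpha}$ over the prunings of $T$ with remainder $S$ equals
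$$
\prod_{C}\eps(C)K_C,
$$
where $C$ runs over the components of $T-S$. Consequently, for a rooted oriented tree $B$,
\begin{equation}\label{rec}
R_B=z\prod_{C\text{ child of }B}g_C .
\end{equation}
\end{lem}

\begin{proof}
Each component $C$ of $T-S$ is a side of $T$. Each piece removed by the pruning is connected and disjoint from $S$, so it lies in one such $C$. The piece containing the root of $C$ must be cut off along the arc from $C$ to $S$. It is therefore the last piece removed from $C$, and it has sign $\eps(C)$. The earlier pieces in $C$ form an arbitrary pruning of $C$ whose remainder contains the root. So the pieces in $C$ contribute $\eps(C)K_C$. Removals in different components can be interleaved freely, which gives the product in $\Sh$.

It follows that $R_B=\sum_S z^{|S|}\prod_C\eps(C)K_C$, summed over the subtrees $S$ that contain the root. For each child $C$ of $B$, either $S$ misses $C$, which contributes $\eps(C)K_C$, or $S$ meets $C$ in a subtree containing the root of $C$, which contributes $R_C$ in total. These choices are independent, and~\eqref{rec} follows.
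\end{proof}

\subsection{The limbs of a given size}

We can now prove the relation on which the reconstruction rests.

\begin{thm}\label{sums}
Let $T$ and $T'$ be oriented trees with $n$ vertices such that $X_T(x;t)=X_{T'}(x;t)$, and let $1\leq j\leq n/2$. Suppose that $T$ and $T'$ have the same multiset of types of limbs of size less than $j$. Then
$$
\sum_{\substack{C\text{ limb of }T\\|C|=j}}\eps(C)R_C=\sum_{\substack{C\text{ limb of }T'\\|C|=j}}\eps(C)R_C .
$$
\end{thm}

\begin{proof}
By Lemma~\ref{product}, at $t=1$ we have
\begin{equation}\label{heavy}
\sum_{\alpha\vDash j}\theta_{\alpha,n-j}(T)\,\wrd{\alpha}=\sum_{S}\ \prod_{C}\eps(C)K_C ,
\end{equation}
where $S$ runs over the subtrees of size $n-j$ and $C$ over the components of $T-S$. The left side is determined by $X_T(x;t)$. Every component on the right has size at most $j$, so it is a limb. The terms in which $T-S$ is connected add up to $\sum_{|C|=j}\eps(C)K_C$.

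By Lemma~\ref{limbs}(a), the other terms correspond bijectively to the sets of pairwise disjoint limbs, each of size less than $j$, whose sizes add up to $j$. Let $B_1,\dots,B_p$ be maximal among the limbs of size less than $j$. They are pairwise disjoint. The value of $g_{B_i}$ at $z=1$ is the sum of $\prod\eps(C)K_C$ over all sets of pairwise disjoint limbs contained in $B_i$. Hence the other terms add up to the weight $j$ component of
$$
\prod_{i=1}^p g_{B_i}\Big|_{z=1}.
$$
By Lemma~\ref{limbs}(b) and the hypothesis, this product is the same for $T$ and $T'$.

Subtracting it from~\eqref{heavy}, we find that $\sum_{|C|=j}\eps(C)K_C$ is the same for both trees. The theorem follows because the map taking $R_C$ to $K_C$ is linear and injective.
\end{proof}

\section{Oriented caterpillars}\label{cat}

\subsection{Tails}

We define \emph{tails} recursively. The empty set $\varnothing$ is a tail, with $|\varnothing|=0$ and $g_\varnothing=1$. A nonempty tail is a signed rooted oriented tree $C$ with at least two vertices whose children are some single vertices together with at most one nonempty tail. Let $D$ be that tail, or $\varnothing$ if there is none. If $a$ of the single vertices have sign $+1$ and $b$ have sign $-1$, then the type of $C$ is specified by $\eps(C)$, $a$, $b$ and the type of $D$. By~\eqref{rec},
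\begin{equation}\label{tail}
R_C=P_{a,b}\,g_D,\qquad\text{where }P_{a,b}=z(z+y)^a(z-y)^b .
\end{equation}
The polynomials $P_{a,b}$ are linearly independent over $\QQ$, since $z+y$ and $z-y$ are algebraically independent.

\begin{lem}\label{indep}
Let $D$ and $E$ be tails, and let $c,d\in\QQ[y,z]$ be nonzero. If $c\,g_D=d\,g_E$, then $D$ and $E$ have the same type and $c=d$.
\end{lem}

\begin{proof}
We may assume that $h=|D|\geq|E|$, and we induct on $h$. The case $h=0$ is clear, so let $h\geq 2$.

Every word in $g_D$ has weight at most $h$, so the only term of $g_D$ that contains the letter $h$ is $\eps(D)\wrd{h}$. The same holds for $E$ if $|E|=h$. If $|E|<h$, then the letter $h$ does not occur in $g_E$. It does not occur in $c$ or $d$ either. Comparing the terms that contain the letter $h$, and using that $\Sh[z]$ is a domain, we get
$$
|E|=h\qquad\text{and}\qquad \eps(D)\,c=\eps(E)\,d .
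$$
Since $g_D$ and $g_E$ are monic in $z$, the polynomials $c$ and $d$ have the same leading coefficient in $z$. Thus $c=d$ and $\eps(D)=\eps(E)$.

It follows that $g_D=g_E$, and discarding constant terms gives $R_D=R_E$. By~\eqref{tail}, this reads $P_{a,b}\,g_{D'}=P_{a',b'}\,g_{E'}$ for smaller tails $D'$ and $E'$. By induction, $D'$ and $E'$ have the same type and $P_{a,b}=P_{a',b'}$. So $D$ and $E$ have the same type.
\end{proof}

\subsection{Reconstruction}

Let $T$ be an oriented caterpillar with $n\geq 3$ vertices. The vertices that are not leaves form a path $v_1,\dots,v_l$, called the \emph{spine}. Every limb of size at least $2$ is obtained by deleting an arc of the spine. Call it a \emph{left} limb if it contains $v_1$ and a \emph{right} limb if it contains $v_l$. The left limbs are tails of strictly increasing sizes, each of which has the previous one as a child. The same is true of the right limbs.

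\begin{proof}[Proof of Theorem~\ref{main}]
The case $n\leq 2$ is immediate, so let $n\geq 3$. Setting $t=1$ shows that the underlying graphs of $G$ and $T$ have the same chromatic symmetric function. In particular they have the same chromatic polynomial $s(s-1)^{n-1}$, so $G$ is an oriented tree.

By~\cite[Corollary 5]{MMW}, the chromatic symmetric function of a tree determines its degree sequence and its number of paths of each length. A tree with $n\geq 3$ vertices and $L$ leaves is a caterpillar exactly when it has a path with $n-L+1$ edges. Hence $G$ is an oriented caterpillar, and we denote it by $T'$.

By Lemma~\ref{limbs}(c), it suffices to show that $T$ and $T'$ have the same multiset of types of limbs of size $j$, for every $j\leq n/2$. We induct on $j$. For $j=1$ the multiset is determined by $\nu_1$ and $\sigma_1$.

Let $j\geq 2$. Let $D_1$ be the largest left limb of $T$ of size less than $j$, or $\varnothing$ if there is none. Define $D_2$ in the same way from the right limbs, and define $D_1',D_2'$ for $T'$. The nonempty tails among $D_1,D_2$ are exactly the maximal limbs of size less than $j$ that are not single vertices. By induction and Lemma~\ref{limbs}(b), we may therefore assume that $D_i$ and $D_i'$ have the same type for $i=1,2$, after reversing the spine of $T'$ if necessary.

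If $T$ has a left limb $C$ of size $j$, then by~\eqref{tail} we have $\eps(C)R_C=c_1\,g_{D_1}$, where
$$
c_1=\eps(C)P_{a,b},\qquad a+b=j-1-|D_1| .
$$
Together with $D_1$, the polynomial $c_1$ determines the type of $C$. If there is no such limb, put $c_1=0$. Define $c_2$ from the right limbs, and define $c_1',c_2'$ for $T'$. Theorem~\ref{sums} gives
\begin{equation}\label{key}
(c_1-c_1')\,g_{D_1}+(c_2-c_2')\,g_{D_2}=0 .
\end{equation}

If $D_1$ and $D_2$ have different types, then Lemma~\ref{indep} forces $c_1=c_1'$ and $c_2=c_2'$. So the limbs of size $j$ agree.

Suppose now that $D_1$ and $D_2$ have the same type $D$, and put $m=j-1-|D|$. Then~\eqref{key} becomes
$$
c_1+c_2=c_1'+c_2'.
$$
Each term is zero or is one of the polynomials $\pm P_{a,m-a}$. Both sides have the same number of nonzero terms, because $\nu_j(T)=\nu_j(T')$. By the linear independence of the $P_{a,m-a}$, the multisets $\{c_1,c_2\}$ and $\{c_1',c_2'\}$ are equal, unless both sides consist of two nonzero terms that cancel. In that case
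$$
\{c_1,c_2\}=\{P_{a,m-a},-P_{a,m-a}\},\qquad \{c_1',c_2'\}=\{P_{a',m-a'},-P_{a',m-a'}\},
$$
and it remains to prove that $a=a'$. There are three possibilities.

\begin{enumerate}
\item If $m=0$, then $a=a'=0$.

\item If $m\geq 1$ and $j\geq 3$, then each of the four limbs of size $j$ has at least two children. Indeed, either $D$ is a child in addition to the $m$ single vertices, or $D=\varnothing$ and $m=j-1\geq 2$. So the root is not a leaf of the limb. Let $\lambda$ be the sum of the signs of the one-vertex descendant subtrees of $D$, with $\lambda=0$ if $D=\varnothing$. Both limbs $C$ of $T$ of size $j$ have $\sigma_1(C)=2a-m+\lambda$, and both limbs of $T'$ have $\sigma_1(C)=2a'-m+\lambda$. Proposition~\ref{counts}(a) gives $a=a'$.

\item If $j=2$, then $D=\varnothing$, $m=1$ and $n\geq 4$. We have $\delta(T)=2(2a-1)$ and $\delta(T')=2(2a'-1)$. Proposition~\ref{counts}(b) gives $a=a'$.
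\end{enumerate}
This completes the induction, and hence $T'$ is isomorphic to $T$.
\end{proof}

The \emph{quasisymmetric $B$-polynomial} of Awan and Bernardi~\cite{AB} is
$$
B_G(x;u,v)=\sum_{\kappa}u^{\mathrm{asc}(\kappa)}v^{\mathrm{des}(\kappa)}\prod_{w\in V(G)}x_{\kappa(w)} .
$$
Here $\kappa$ runs over all colorings, proper or not, and $\mathrm{des}(\kappa)$ counts the arcs along which $\kappa$ strictly decreases.

\begin{cor}
Every oriented caterpillar is determined among all oriented graphs by its quasisymmetric $B$-polynomial.
\end{cor}

\begin{proof}
The terms of greatest total degree in $u$ and $v$ come from the proper colorings. Setting $u=t$ and $v=1$ in these terms gives $X_G(x;t)$, so Theorem~\ref{main} applies.
\end{proof}

\begin{rem}\label{limit}
Theorem~\ref{sums} does not by itself determine the limbs of an arbitrary oriented tree, because the polynomials $R_C$ are linearly dependent. For example, let $B^+$ and $B^-$ be the two-vertex tails of signs $+1$ and $-1$ whose child has sign $+1$. Then
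$$
z(z+y)^2+z(z+y)(z-y)=z\,g_{B^+}+z\,g_{B^-},
$$
and each of the four terms is $R_C$ for a different rooted tree $C$ of size $3$. In a caterpillar there are at most two limbs of each size $j\geq 2$, and the smaller limbs fix the tails on which they are built. That is why~\eqref{key} can be solved. A proof of the full conjecture along these lines would need relations that are nonlinear in the limbs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABS} M. Aguiar, N. Bergeron and F. Sottile, Combinatorial Hopf algebras and generalized Dehn--Sommerville relations, \emph{Compos. Math.} 142 (2006), 1--30.

\bibitem{AS} P. Alexandersson and R. Sulzgruber, $P$-partitions and $p$-positivity, arXiv:1807.02460.

\bibitem{ADM} J.-C. Aval, K. Djenabou and P. R. W. McNamara, Quasisymmetric functions distinguishing trees, arXiv:2201.11763.

\bibitem{AB} J. Awan and O. Bernardi, Tutte polynomials for directed graphs, \emph{J. Combin. Theory Ser. B} 140 (2020), 192--247.

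\bibitem{BHM} C. Benedetti, J. Hallam and J. Machacek, Combinatorial Hopf algebras of simplicial complexes, arXiv:1505.04458.

\bibitem{E} B. Ellzey, A directed graph generalization of chromatic quasisymmetric functions, arXiv:1709.00454.

\bibitem{GM} G. Gordon and E. McMahon, A greedoid polynomial which distinguishes rooted arborescences, \emph{Proc. Amer. Math. Soc.} 107 (1989), 287--298.

\bibitem{GP} M. Guay-Paquet, A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra, arXiv:1601.05498.

\bibitem{HZ} L. Hao and S. Zhu, The chromatic noncommutative symmetric function of oriented trees, arXiv:2606.03436.

\bibitem{HT} T. Hasebe and S. Tsujie, Order quasisymmetric functions distinguish rooted trees, \emph{J. Algebraic Combin.} 46 (2017), 499--515.

\bibitem{LW} R. I. Liu and M. Weselcouch, $P$-partitions and quasisymmetric power sums, arXiv:1903.00551.

\bibitem{LS} M. Loebl and J.-S. Sereni, Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars, \emph{Ann. Inst. Henri Poincar\'e D} 6 (2019), 357--384.

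\bibitem{MMW} J. L. Martin, M. Morin and J. D. Wagner, On distinguishing trees by their chromatic symmetric functions, \emph{J. Combin. Theory Ser. A} 115 (2008), 237--253.

\bibitem{NS} N. Narayanan and S. S. Sawant, On distinguishing digraphs by its quasisymmetric $B$-polynomial, arXiv:2211.07409.

\bibitem{R} D. E. Radford, A natural ring basis for the shuffle algebra and an application to group schemes, \emph{J. Algebra} 58 (1979), 432--454.

\bibitem{SW} J. Shareshian and M. L. Wachs, Chromatic quasisymmetric functions, \emph{Adv. Math.} 295 (2016), 497--551.

\bibitem{SiW} D. Sinha and B. Walter, Lie coalgebras and rational homotopy theory, I: graph coalgebras, \emph{Homology Homotopy Appl.} 13 (2011), 263--292.

\bibitem{St} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{Z} J. Zhou, Reconstructing rooted trees from their strict order quasisymmetric functions, arXiv:2008.00424.

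\end{thebibliography}

\end{document}
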